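\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Kb}{\mathbb K}
\newcommand{\Uone}{U(1)}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{Noncommutative T-duality by restriction to a slice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Daenzer's T-duality exchanges a $G$-equivariant gerbe on a principal $G/N$-bundle for a gerbe on an $N$-gerbe. The group $G$ need not be abelian, and the base may be a topological stack. We give a shorter proof of this duality. The dual is obtained by restricting a central extension to a slice. A single change of variables shows both that it is Morita equivalent to the crossed product and that induction returns the original gerbe. Morita invariance and the isomorphism in twisted $K$-theory follow directly. No groupoid cohomology is used.
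\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Topological T-duality pairs a torus bundle carrying a $\Uone$-gerbe with a bundle of dual tori carrying another, in such a way that the two have the same twisted $K$-theory up to a shift of degree. The notion originates in string theory \cite{BEM}.

Several constructions of dual pairs are available. Bunke, Rumpf and Schick \cite{BRS} use homotopy theory. Mathai and Rosenberg \cite{MR} form a crossed product $C^*$-algebra, which explains why some duals are noncommutative. Daenzer \cite{D} carried the crossed product construction over to groupoids, and so extended it to nonabelian groups and to bundles over stacks.

Daenzer's main result is developed in \cite[\S\S11--15]{D}, and says the following. Let $N$ be a closed normal subgroup of a locally compact group $G$. A $G$-equivariant gerbe on a principal $G/N$-bundle has a dual, which is a gerbe on an $N$-gerbe. The original can be recovered from the dual, and the correspondence is independent of presentations. It induces an isomorphism in twisted $K$-theory when $G$ is a 1-connected solvable Lie group. When $G$ is abelian and the Mackey obstruction vanishes, the dual can be traded for a gerbe on a principal $\widehat N$-bundle. The precise statements are Theorems \ref{T:main} and \ref{T:classical} below.

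In \cite{D} gerbes are handled through 2-cocycles, and much of the work consists in moving cocycles between Morita equivalent groupoids. We work in the central extension itself and use its multiplication to move them. This brings the following savings.
\begin{itemize}
\item The double complex of a bimodule, its chain homotopies, and the twisted Morita theorem built on them \cite[\S\S9--10]{D} are not needed.
\item The imprimitivity theorem and the two Takai duality theorems \cite[Theorems 11.1, 13.1, 13.2]{D} become one formula, Equation \eqref{E:Phi}.
\item Morita invariance follows from the same formula. It no longer passes through a computation of the equivariant Brauer group, and it needs no contractibility hypothesis.
\item An equivariant gerbe in general gives only a twisted action of $G$ on its algebra. The formula replaces this by an ordinary action, so the Connes--Thom isomorphism applies without a stabilization argument such as that of \cite{PR}.
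\end{itemize}

Here is an outline of the proof.
\begin{enumerate}
\item Regard the equivariant gerbe as a central extension $E$ of the crossed product groupoid. Each arrow of $E$ has a degree in $G$.
\item Restrict $E$ to the objects whose fibre coordinate is the identity. This is the dual.
\item Move both ends of an arbitrary arrow $\xi$ of $E$ to such objects, by $\xi\mapsto y^{-1}\xi y'$, where $y$ and $y'$ lift translations. Applied to all arrows, this is imprimitivity. Applied to the arrows of trivial degree, it is Takai duality.
\end{enumerate}
The analytic results we quote are listed in Proposition \ref{P:facts}. They are general facts, whose untwisted forms also serve as background in \cite{D}.

The duality, the groupoids that present it, and the inclusion along which we restrict are Daenzer's. He also observed that an equivariant bundle of compact operators is determined by its restriction \cite[\S15]{D}. Reduction of a groupoid to a transversal is a standard device \cite[Example 2.7]{MRW}, as is the use of pullback groupoids \cite[\S3.3]{W}. The product decomposition \eqref{E:pair} is the familiar reason for duality of skew products \cite{Ren,KQR,KMQW}. Tu and Xu \cite[\S4.3]{TX} replace a gerbe on a transformation groupoid by a strictly equivariant one using \v{C}ech cocycles, and the general Morita invariance of Brauer groups is proved in \cite{KMRW}. We use none of these duality or invariance theorems. What we add is the observation that one conjugation, with degrees recorded, does all of this work for T-duality. The Fourier step in the classical case is not new: it is \cite[Theorem 8.2]{D}, in the coordinate-free form of \cite{IKRSW} and \cite[Theorem 3.4]{Ren3}. We include a direct proof of the case needed.

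\section{Gerbes and Morita equivalence}
Spaces, groups and groupoids are second countable, locally compact and Hausdorff, and maps between them are continuous. We write $\Lc_0$ for the units of a groupoid $\Lc$ and regard them as arrows. The product $\xi\eta$ is defined when $s\xi=r\eta$. For a closed set $T\subset\Lc_0$, the \textbf{restriction} $\Lc|_T$ consists of the arrows with both ends in $T$. For an open surjection $f:Y\to\Lc_0$, the \textbf{pullback} is the groupoid
\[
\Lc[f]:=\{(y,\xi,y')\in Y\times\Lc\times Y \mid f(y)=r\xi,\ f(y')=s\xi\}
\]
with unit space $Y$ and product $(y,\xi,y')(y',\eta,y'')=(y,\xi\eta,y'')$.

\begin{defn}
A \textbf{gerbe} on $\Lc$ is a central extension of $\Lc$ by $\Uone$. That is, it is a groupoid $E$ with a free $\Uone$-action that preserves $r$ and $s$ and satisfies $(z\xi)(w\eta)=zw(\xi\eta)$, together with an identification $E/\Uone=\Lc$.
\end{defn}

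A normalized 2-cocycle $\psi$ on $\Lc$ defines the gerbe $\Uone\times\Lc$ with product $(z,a)(w,b)=(zw\psi(a,b),ab)$. Restrictions and pullbacks of gerbes are gerbes.

\begin{defn}
A \textbf{Morita equivalence} between $\Lc$ and $\Lc'$ consists of open surjections $f:Y\to\Lc_0$ and $f':Y\to\Lc'_0$ and an isomorphism $\Lc[f]\simeq\Lc'[f']$ that is the identity on $Y$. For gerbes, the isomorphism must commute with $\Uone$. If a group acts on $\Lc$, $\Lc'$ and $Y$, and the three maps commute with the actions, the equivalence is \textbf{equivariant}.
\end{defn}

Equivalences are composed by taking fibre products of the spaces $Y$. For groupoids with Haar systems this agrees with the definition by bimodules used in \cite{D,MRW}. Given a bimodule $Y$, take $f,f'$ to be its moment maps, and match $(y,\xi,y')$ with $(y,\eta,y')$ when $\xi y'=y\eta$. Conversely, $Y\times_{\Lc_0}\Lc$ is an equivalence bimodule between $\Lc[f]$ and $\Lc$ \cite[\S3.3]{W}. Both constructions respect circle actions and group actions.

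Fix a group $G$. A \textbf{degree} on a gerbe $E$ is a homomorphism $q:E\to G$ that factors through $E/\Uone$. Restrictions and pullbacks inherit degrees. A Morita equivalence between $(E,q)$ and $(E',q')$ \textbf{preserves degree up to conjugacy} if there is a map $c:Y\to G$ such that
\begin{equation}\label{E:conj}
q'(\zeta)=c(r\zeta)^{-1}\,q(\zeta)\,c(s\zeta)
\end{equation}
for every arrow $\zeta$ of the common pullback. It \textbf{preserves degree} if $q'=q$ there.

\section{The groupoids and gerbes that occur in T-duality}

\begin{example}\textbf{Crossed products and equivariant gerbes.}
Let $\Hc$ be a $G$-groupoid, so that $G$ acts on $\Hc$ by automorphisms. The crossed product $G\ltimes\Hc$ has arrows $(g,h)$, with
\[
r(g,h)=rh,\qquad s(g,h)=g^{-1}sh,\qquad (g,h)(g',h')=(gg',h\cdot gh').
\]
An \textbf{equivariant gerbe} on $\Hc$ is a gerbe $E$ on $G\ltimes\Hc$, with degree $q(g,h)=g$. Its \textbf{underlying gerbe} is the gerbe $E^e:=q^{-1}(e)$ on $\Hc$.

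Two equivariant gerbes are \textbf{equivalent} if there is a Morita equivalence between them that preserves degree. Since $(E[f])^e=E^e[f]$, such an equivalence of crossed products contains an equivalence of the underlying gerbes. This is the form in which the initial data are recovered in \cite[Theorem 13.2]{D}.

A gerbe $F$ on $\Hc$ is \textbf{strictly equivariant} if it is equipped with a lift of the $G$-action by automorphisms commuting with $\Uone$. Then $G\ltimes F$ is an equivariant gerbe whose underlying gerbe is $F$.
\end{example}

\begin{example}\textbf{Equivariant cocycles.}
The input in \cite{D} is a triple $(\sigma,\lambda,\beta)$ of $\Uone$-valued functions satisfying
\begin{equation}\label{E:triple}
\begin{aligned}
\sigma(h_2,h_3)\,\sigma(h_1,h_2h_3)&=\sigma(h_1,h_2)\,\sigma(h_1h_2,h_3),\\
\sigma(g^{-1}h_1,g^{-1}h_2)\,\lambda(g,h_1h_2)&=\sigma(h_1,h_2)\,\lambda(g,h_1)\,\lambda(g,h_2),\\
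\lambda(g_1,h)\,\lambda(g_2,g_1^{-1}h)\,\beta(g_1,g_2,sh)&=\beta(g_1,g_2,rh)\,\lambda(g_1g_2,h),\\
\beta(g_2,g_3,g_1^{-1}x)\,\beta(g_1,g_2g_3,x)&=\beta(g_1,g_2,x)\,\beta(g_1g_2,g_3,x).
\end{aligned}
\end{equation}
Here $x\in\Hc_0$, and each function equals $1$ when one of its $g$ or $h$ arguments is an identity. As in \cite[\S7]{D}, put
\[
\psi\big((g_1,h_1),(g_2,g_1^{-1}h_2)\big):=\sigma(h_1,h_2)\,\lambda(g_1,h_2)\,\beta(g_1,g_2,sh_2).
\]
Applying the second, fourth, third and first equations in turn takes $\psi(b,c)\psi(a,bc)$ to $\psi(a,b)\psi(ab,c)$. So $\psi$ defines an equivariant gerbe, and the underlying gerbe is the one defined by $\sigma$.
\end{example}

\begin{example}\textbf{Induction.}
A homomorphism $q:D\to G$ makes $G\times D_0$ a right $D$-module, called the \textbf{canonical module}. Its action groupoid $D^\sharp:=G\rtimes_qD$ has arrows $(a,\eta)\in G\times D$, with
\[
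r(a,\eta)=(a,r\eta),\quad s(a,\eta)=(aq(\eta),s\eta),\quad (a,\eta)(aq(\eta),\eta')=(a,\eta\eta').
\]
The group $G$ acts by left translation on $a$. Equation \eqref{E:conj} says exactly that $(a,y)\mapsto(ac(y),y)$ is an isomorphism of canonical modules.

If $(D,q)$ is a gerbe with degree on a groupoid $\Kc$, then $D^\sharp$ is a strictly equivariant gerbe on $G\rtimes_q\Kc$. Describe an arrow $(g,(a,\eta))$ of $G\ltimes D^\sharp$ by $a$, $\eta$ and $b:=g^{-1}aq(\eta)$. In these coordinates
\begin{equation}\label{E:pair}
\begin{gathered}
G\ltimes D^\sharp=G\times D\times G,\qquad (a,\eta,b)(b,\eta',b')=(a,\eta\eta',b'),\\
q(a,\eta,b)=a\,q(\eta)\,b^{-1}.
\end{gathered}
\end{equation}
Thus $G\ltimes D^\sharp$ is the pullback of $D$ along the projection $G\times D_0\to D_0$, with a modified degree.
\end{example}

\begin{example}\label{ex:PKQ}\textbf{A principal bundle and its $N$-gerbe.}
Let $N$ be a closed normal subgroup of $G$, let $\Gc$ be a groupoid with Haar system, and let $\rho:\Gc\to G/N$ be a homomorphism. Put
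\[
\Pc:=G/N\rtimes_\rho\Gc,\qquad
\Kc:=\{(g,\gamma)\in G\times\Gc\mid gN=\rho(\gamma)\},\qquad
\Qc:=G\rtimes_q\Kc,
\]
where $\Kc$ has the componentwise product and $q(g,\gamma)=g$. The $G$-groupoid $\Pc$ is the principal $G/N$-bundle over $\Gc$ with transition functions $\rho$. The groupoid $\Kc$ is an extension of $\Gc$ by $N$, that is, an \textbf{$N$-gerbe}. The $G$-groupoid $\Qc$ is the second presentation of the bundle used in \cite[\S14]{D}; see Remark \ref{R:section}.
\end{example}

\section{Twisted groupoid algebras and K-theory}
Let $E$ be a gerbe on a groupoid $\Lc$ with Haar system. The functions $f\in C_c(E)$ with $f(z\xi)=\bar zf(\xi)$ form a $*$-algebra $C_c(\Lc;E)$ under
\[
f*f'(\xi)=\int_{r\eta=r\xi}f(\eta)f'(\eta^{-1}\xi),\qquad f^*(\xi)=\overline{f(\xi^{-1})}.
\]
The integral is over $\Lc$, since the integrand depends only on the image of $\eta$. Let $\|f\|_I$ be the supremum of the integrals of $|f|$ and $|f^*|$ over range fibres. The algebra $C^*(\Lc;E)$ is the completion in the largest $C^*$-seminorm that is continuous for the inductive limit topology. Its $K$-theory is the \textbf{twisted $K$-theory} $K^\bullet(\Lc;E)$. For a gerbe defined by a cocycle, these are the algebra and the groups of \cite[\S7]{D}.

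The groupoids $\Pc$ and $\Qc$ have the same range fibres as $\Gc$ and $\Kc$ respectively. A Haar system on $\Kc$ is given by
\[
f\longmapsto\int_{r\gamma=x}\int_Nf(gn,\gamma)\,dn\,d\gamma,
\]
where $g$ is any lift of $\rho(\gamma)$. So $\Pc$ and $\Qc$ have $G$-invariant Haar systems, and multiplying by Haar measure on $G$ gives Haar systems on their crossed products.

We quote the following published results.

\begin{prop}\label{P:facts}\
\begin{enumerate}
\item \cite[Theorem 2.8]{MRW}, \cite[Corollaire 5.4]{Ren2}. Morita equivalent gerbes on groupoids with Haar systems have Morita equivalent algebras.
\item \cite[Theorem 7.1]{KMQW}. If $F$ is a strictly equivariant gerbe on $\Hc$, and the Haar system is $G$-invariant, then $G\ltimes C^*(\Hc;F)\simeq C^*(G\ltimes\Hc;G\ltimes F)$.
\item \cite{C}. If a 1-connected solvable Lie group $G$ acts on a $C^*$-algebra $A$, then $K_\bullet(A)\simeq K_{\bullet+\dim G}(G\ltimes A)$.
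\item \cite[Th\'eor\`eme 4.1]{Ren2}. Every nondegenerate representation of $C^*(\Lc;E)$ on a separable Hilbert space is equivalent to one of the form
\[
\pair{\pi(f)v}{w}=\int_\Lc f(\xi)\,\pair{U_\xi v(s\xi)}{w(r\xi)}\,\Delta^{-1/2}\,d\nu .
\]
Here $v,w$ are $L^2$ sections of a Borel Hilbert bundle over $(\Lc_0,\mu)$, and $U$ is a Borel unitary representation of $E$ with $U_{z\xi}=zU_\xi$. The measure $\nu$ is the integral of the Haar system against $\mu$. It is equivalent to its image $\nu^{-1}$ under inversion, and $\Delta=d\nu/d\nu^{-1}$. In particular $\|f\|\le\|f\|_I$.
\end{enumerate}
\end{prop}

The twisted form of (1) is obtained from the untwisted one by cutting down to the summand on which the central circle acts with weight one. The imprimitivity bimodule is a completion of functions on the groupoid bimodule. Hence an equivariant equivalence with invariant Haar systems gives an equivariant equivalence of algebras. We use (4) directly only in Section \ref{S:classical}.

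\section{Imprimitivity and Takai duality for a slice}

\begin{defn}
A \textbf{slice} for a $G$-groupoid $\Hc$ is a closed set $T\subset\Hc_0$ such that the action map $G\times T\to\Hc_0$ is an open surjection.
\end{defn}

\begin{thm}[\textbf{Restriction to a slice}]\label{T:slice}
Let $E$ be an equivariant gerbe on $\Hc$, let $T$ be a slice, and put $D:=E|_T$.
\begin{enumerate}
\item There is a Morita equivalence between $E$ and $D$ that preserves degree up to conjugacy.
\item The equivariant gerbes $E$ and $G\ltimes D^\sharp$ are equivalent. In particular $E^e$ is Morita equivalent to $D^\sharp$.
\end{enumerate}
\end{thm}

\begin{proof}
For $g\in G$ and $x\in T$, the arrow $(g,gx)$ of $G\ltimes\Hc$ goes from $x$ to $gx$. Let $Y\subset E$ be the closed set of all lifts of these arrows. The map $(q,s):Y\to G\times T$ is the quotient by $\Uone$, so it is an open surjection. Hence $s:Y\to T$ is an open surjection, and so is $r:Y\to\Hc_0$, because $T$ is a slice. Define
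\begin{equation}\label{E:Phi}
\Phi:E[r]\longrightarrow D[s],\qquad \Phi(y,\xi,y'):=(y,\ y^{-1}\xi y',\ y').
\end{equation}
This is a continuous homomorphism commuting with $\Uone$, and it has the continuous inverse $(y,\eta,y')\mapsto(y,y\eta y'^{-1},y')$. For $\eta=y^{-1}\xi y'$ we have
\begin{equation}\label{E:degree}
q(\xi)=q(y)\,q(\eta)\,q(y')^{-1}.
\end{equation}
This proves (1), with $c=q|_Y$.

By \eqref{E:pair}, the groupoid $D[s]$ is also the pullback of $G\ltimes D^\sharp$ along $(q,s)$, and the degree it inherits from there is the right side of \eqref{E:degree}. Read in this way, $\Phi$ preserves degree. This proves (2).
\end{proof}

\begin{rem}\label{R:section}
If $Y\to G\times T$ has a section, the proof works with the image of the section in place of $Y$. There are two useful cases.

If $E$ is defined by a cocycle, there is an obvious section. If moreover $G\times T\to\Hc_0$ is a homeomorphism, then $\Phi$ becomes an isomorphism $E\simeq G\ltimes D^\sharp$.

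If $E=G\ltimes F$ with $F$ strictly equivariant, the arrows $(a,ax)$ of $G\ltimes F$ form a section, on which $G$ acts by translating $a$. For $\xi\in F$ we have
\[
(a,ax)^{-1}(e,\xi)(b,bx')=(a^{-1}b,\ a^{-1}\xi),
\]
and this is unchanged when $a$, $b$ and $\xi$ are translated together. So the equivalence between $F$ and $D^\sharp$ is $G$-equivariant. Applied to the trivial gerbe on $\Pc$ and the slice of the next section, this shows that $\Pc$ and $\Qc$ are equivariantly Morita equivalent.
\end{rem}

For the slice $T=\Hc_0$, part (2) is the twisted Takai duality of \cite[Theorem 13.2]{D}. Remark \ref{R:section}, applied to the trivial gerbe, gives \cite[Theorem 13.1]{D}.

\section{Nonabelian and noncommutative T-duals}
Let $\Pc$, $\Kc$ and $\Qc$ be as in Example \ref{ex:PKQ}, and let $E$ be an equivariant gerbe on $\Hc$, where $\Hc$ is $\Pc$ or $\Qc$. Arbitrary presentations of the bundle are treated in (A) below. Write $e$ for the identity of both $G$ and $G/N$. The \textbf{T-dual} of $E$ is
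\[
E^\vee:=E|_T,\qquad T:=\{e\}\times\Gc_0 .
\]

\begin{thm}[\textbf{Daenzer's T-duality}]\label{T:main}\
\begin{enumerate}
\item $E^\vee$ is a gerbe on the $N$-gerbe $\Kc$, with degree $q(g,\gamma)=g$. It is Morita equivalent to the gerbe $E$ on $G\ltimes\Hc$.
\item Induction through the canonical module recovers $E$: the strictly equivariant gerbe $(E^\vee)^\sharp$ on $\Qc$ is equivalent to $E$ as an equivariant gerbe. Conversely, every gerbe $D$ on $\Kc$ is the T-dual of $G\ltimes D^\sharp$.
\item Let $E'$ be an equivariant gerbe for a second homomorphism $\rho':\Gc'\to G/N$. Then $E$ and $E'$ are equivalent if and only if there is a Morita equivalence between $E^\vee$ and $E'^\vee$ that matches their canonical modules, in the sense of \eqref{E:conj}.
\item $C^*(\Kc;E^\vee)$ is Morita equivalent to the twisted crossed product $C^*(G\ltimes\Hc;E)$. If $G$ is a 1-connected solvable Lie group, or any other group for which the conclusion of Proposition \ref{P:facts}(3) holds, then
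\[
K^\bullet(\Hc;E^e)\simeq K^{\bullet+\dim G}(\Kc;E^\vee).
\]
\end{enumerate}
\end{thm}

\begin{proof}
The set $T$ is a slice: for $\Qc$ this is clear, and for $\Pc$ it holds because $G\to G/N$ is open. An arrow $(g,(t,\gamma))$ of $G\ltimes\Pc$ has both ends in $T$ exactly when $t=e$ and $gN=\rho(\gamma)$. An arrow $(g,(a,k))$ of $G\ltimes\Qc$ has both ends in $T$ exactly when $a=e$ and $g=q(k)$. In both cases $(G\ltimes\Hc)|_T=\Kc$. Theorem \ref{T:slice} now gives (1) and the first half of (2). The second half is \eqref{E:pair} with $a=b=e$.

If $E$ and $E'$ are equivalent, compose the equivalence on both sides with those of Theorem \ref{T:slice}(1). This gives one direction of (3). For the other, suppose that $E^\vee[f]\simeq E'^\vee[f']$ and that \eqref{E:conj} holds with $c:Y\to G$. Pull back $G\ltimes(E^\vee)^\sharp$ and $G\ltimes(E'^\vee)^\sharp$ to $G\times Y$ along the open surjections
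\[
(a,y)\mapsto(a,f(y))\qquad\text{and}\qquad(a,y)\mapsto(ac(y),f'(y)).
\]
By \eqref{E:pair}, both pullbacks are $G\times E^\vee[f]\times G$. The two degrees of $(a,\zeta,b)$ are $aq(\zeta)b^{-1}$ and $ac(r\zeta)q'(\zeta)c(s\zeta)^{-1}b^{-1}$, which agree. Now apply (2).

The first claim of (4) follows from (1) and Proposition \ref{P:facts}(1). For the second, put $A:=C^*(\Qc;(E^\vee)^\sharp)$, on which $G$ acts by translation. Write $\sim$ for Morita equivalence. By (2) and Proposition \ref{P:facts}(1),(2),
\[
A\sim C^*(\Hc;E^e),\qquad
G\ltimes A\sim C^*(G\ltimes\Hc;E)\sim C^*(\Kc;E^\vee).
\]
Proposition \ref{P:facts}(3) finishes the proof.
\end{proof}

\noindent\underline{Further properties of the dual}

\medskip\noindent(A)\quad\emph{Any presentation of the bundle may be used.}
Suppose $E$ is given on a $G$-groupoid $\Hc$ with an equivariant equivalence $\Hc[f]\simeq\Pc[f']$ over a $G$-space $Z$. The map $(z,(g,h),z')\mapsto(g,(z,h,gz'))$ identifies $(G\ltimes\Hc)[f]$ with $G\ltimes\Hc[f]$. So $E[f]$ is an equivariant gerbe on $\Pc[f']$, equivalent to $E$.

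The set $T':=f'^{-1}(\{e\}\times\Gc_0)$ is a slice, because $G\times T'\to Z$ is the base change of $G\to G/N$ along $Z\to G/N$. The crossed product restricts on $T'$ to $\Kc[f'|_{T'}]$, which is the same $N$-gerbe presented over $\Gc[f'|_{T'}]$. It has a Haar system, since Morita equivalence preserves the existence of Haar systems \cite[Theorem 2.1]{W}. The proof of Theorem \ref{T:main} now applies unchanged, with this groupoid in place of $\Kc$.

The arrows $y$ in \eqref{E:Phi} project to units of the base, so $\Phi$ does not change the image of an arrow in $\Gc$. Hence the equivalences in (1) and (2) lie over the identity of the base. By (3), two presentations of one bundle with equivariant gerbe give two presentations of one $N$-gerbe with gerbe.

\medskip\noindent(B)\quad\emph{The dual is the one constructed in \cite{D}.}
If $E$ is defined by $(\sigma,\lambda,\beta)$, then $E^\vee$ is defined by the restriction $\chi$ of $\psi$ to $\Kc$. On $\Qc$ this is the definition in \cite[\S14]{D}. On $\Pc$ it reads
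\begin{equation}\label{E:chi}
\chi\big((g_1,\gamma_1),(g_2,\gamma_2)\big)=\sigma(h_1,h_2)\,\lambda(g_1,h_2)\,\beta(g_1,g_2,sh_2),
\end{equation}
where $h_1=(e,\gamma_1)$ and $h_2=(\rho(\gamma_1),\gamma_2)$. If $\rho$ lifts to a map $\tilde\rho:\Gc\to G$, the substitution $g_i=n_i\tilde\rho(\gamma_i)$ gives the cocycle of \cite[Theorem 11.1]{D}.

\medskip\noindent(C)\quad\emph{The fibres are noncommutative dual groups.}
Let $\Gc$ be the \v{C}ech groupoid of an open cover of $X$, and let $I$ be the discrete set of units over a point of $X$. Fix $x\in I$, and for each $i\in I$ choose an arrow $y_i$ of $E^\vee$ from $x$ to $i$. Formula \eqref{E:Phi} identifies $E^\vee|_I$ with a pullback of $E^\vee|_{\{x\}}$, which is a central extension of $N$. So the algebra of the fibre is Morita equivalent to a twisted group algebra of $N$. For $N=\mathbb Z^n$ this is a noncommutative torus.

\medskip\noindent(D)\quad\emph{Restriction also computes the equivariant Brauer group.}
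Let $\Kb$ be the compact operators on a separable Hilbert space $\mathfrak h$. The elements of the Brauer group of \cite[\S15]{D} are isomorphism classes of $\Kb$-bundles $\Ac$ over $\Qc_0$ with an action of $G\ltimes\Qc=G\times\Kc\times G$. The arrows $(a,x,e)$, for $x\in\Kc_0$, identify $G\times\Ac|_T$ with $\Ac$, naturally in $\Ac$. Under this identification $(a,k,b)$ acts by $(b,v)\mapsto(a,kv)$. So restriction is a bijection onto the isomorphism classes of $\Kb$-bundles with an action of $\Kc$.

If $\Gc_0$ is a disjoint union of contractible spaces, then $\Ac|_T$ is trivial and these classes form $H^1(\Kc;\Aut\Kb)$. This is \cite[Proposition 15.1]{D}. In general $\Ac|_T$ becomes trivial after passing to an open cover of $\Gc_0$. Pulling back the extension $U(\mathfrak h)\to\Aut\Kb$ along the action then gives a gerbe $D$, and $G\ltimes D^\sharp$ is the equivariant gerbe of $\Ac$. So Theorem \ref{T:main} applies to every Brauer class.

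\section{Classical T-duals}\label{S:classical}
Now let $G$ be abelian, and write $D:=E^\vee$. Assume that the \textbf{Mackey obstruction vanishes}, meaning that the inclusion $N\times\Gc_0\subset\Kc$ lifts to a homomorphism $j:N\times\Gc_0\to D$. This holds for the triples $(\sigma,\lambda,1)$ of \cite[\S12]{D}, because \eqref{E:chi} is then trivial on $N\times\Gc_0$.

For $n\in N$ and $\eta\in D$, write $n\eta:=j(n,r\eta)\eta$ and $\eta n:=\eta j(n,s\eta)$. These lie over the same arrow of $\Kc$, so they differ by a scalar. The scalar is continuous, multiplicative in $n$ and in $\eta$, and equal to $1$ when $\eta$ lies over $N\times\Gc_0$. Hence there is a homomorphism $\bar\lambda:\Gc\to\widehat N$ with
\begin{equation}\label{E:comm}
n\eta=\pair{\bar\lambda(\gamma)}{n}\,\eta n,
\end{equation}
where, here and below, $\gamma$ denotes the image of $\eta$ in $\Gc$. Define
\[
\widehat\Pc:=\widehat N\rtimes_{\bar\lambda}\Gc,\qquad
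\widehat E:=(\widehat N\rtimes_{\bar\lambda}D)/N,\qquad
n\cdot(\phi,\eta):=(\phi,\pair{\phi}{n}\,n\eta).
\]
This action of $N$ is free and proper, because it covers the action on $\Kc$. By \eqref{E:comm}, acting by $n$ on either factor of a product has the effect of acting by $n$ on the product. So $\widehat E$ is a gerbe on the principal $\widehat N$-bundle $\widehat\Pc$. It is strictly equivariant for the action
\[
\omega\cdot[\phi,\eta]:=\big[\,\omega|_N\,\phi,\ \pair{\omega}{q(\eta)}\,\eta\,\big],\qquad\omega\in\widehat G .
\]
On $C^*(\Kc;D)$ and $C^*(G\ltimes\Hc;E)$ we use the dual action, in which $\omega$ multiplies functions by $\pair{\omega}{q(\cdot)}$.

\begin{thm}[\textbf{Classical T-duality}]\label{T:classical}
The Fourier transform
\[
\hat f[\phi,\eta]:=\int_Nf(n\eta)\,\overline{\pair{\phi}{n}}\,dn
\]
extends to a $\widehat G$-equivariant isomorphism $C^*(\Kc;D)\simeq C^*(\widehat\Pc;\widehat E)$. In particular, $(\widehat\Pc,\widehat E)$ may replace $(\Kc,E^\vee)$ in Theorem \ref{T:main}(4). Both algebras are $\widehat G$-equivariantly Morita equivalent to $C^*(G\ltimes\Hc;E)$, and their equivariant Morita class depends only on the equivalence class of $E$.
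\end{thm}

\begin{proof}
Translation invariance of $dn$ shows that $\hat f$ is well defined, and $q(n\eta)=nq(\eta)$ gives equivariance. By \eqref{E:comm}, for $f'\in C_c(\Kc;D)$,
\[
\int_Nf'(\eta^{-1}n\xi)\,\overline{\pair{\phi}{n}}\,dn
=\hat f'[\phi\bar\lambda(\gamma),\eta^{-1}\xi]
=\hat f'\big([\phi,\eta]^{-1}[\phi,\xi]\big).
\]
Taking $\xi$ to be a unit and conjugating shows that the transform preserves involutions. The same identity, after the substitution $n\mapsto mn$, gives
\[
\widehat{f*f'}[\phi,\xi]
=\int_{r\gamma=r\xi}\int_N\int_N f(m\eta)\,f'(\eta^{-1}m^{-1}n\xi)\,\overline{\pair{\phi}{n}}\,dn\,dm\,d\gamma
=\hat f*\hat f'[\phi,\xi].
\]

We next compare the $C^*$-norms. For a continuous function $F$ on $\widehat E$ with $F(z\,\cdot)=\bar zF$, put $M_F(\gamma):=\sup_\phi|F[\phi,\eta]|$. Let $\Sc$ consist of those $F$ that vanish at infinity and for which $M_F$ has compact support. Since $M_{F*F'}\le M_F*M_{F'}$, this is a normed $*$-algebra under $\|F\|_\Sc:=\|M_F\|_I$.

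Cutting off in $\phi$ shows that $C_c(\widehat\Pc;\widehat E)$ is dense in $\Sc$. The transforms $\hat f$ lie in $\Sc$ by the Riemann--Lebesgue lemma, which holds uniformly on compact subsets of $L^1(N)$. They are dense as well. Indeed, over each $\gamma$ they are dense in $C_0(\widehat N)$, and they form a $C_c(\Gc)$-module, so local approximations can be patched by a partition of unity on $\Gc$.

We claim that, for $F\in C_c(\widehat\Pc;\widehat E)$ and $f\in C_c(\Kc;D)$,
\begin{equation}\label{E:norms}
\|F\|\le\|F\|_I\le\|F\|_\Sc,\qquad \|f\|\le\|\hat f\|_\Sc\le\|f\|_I .
\end{equation}
Only $\|f\|\le\|\hat f\|_\Sc$ needs an argument. Write a representation $\pi$ as in Proposition \ref{P:facts}(4). Since $N$ is central and unimodular, the measures $\nu$ and $\nu^{-1}$ on $\Kc$ are obtained from the corresponding measures $\nu_\Gc$ and $\nu_\Gc^{-1}$ on $\Gc$ by putting $dn$ on each fibre. So we may take $\Delta=d\nu_\Gc/d\nu_\Gc^{-1}$. The integral over the fibre at $\gamma$ is the operator
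\[
\Big(\int_Nf(n\eta)\,U_{j(n,r\eta)}\,dn\Big)U_\eta ,
\]
whose norm is at most $M_{\hat f}(\gamma)$ because $C^*(N)=C_0(\widehat N)$. By the Cauchy--Schwarz inequality,
\[
|\pair{\pi(f)v}{w}|^2
\le\int M_{\hat f}\,\|v\circ s\|^2\,d\nu_\Gc^{-1}\int M_{\hat f}\,\|w\circ r\|^2\,d\nu_\Gc
\le\|\hat f\|_\Sc^2\,\|v\|^2\|w\|^2 .
\]
This proves \eqref{E:norms}.

Both $C^*$-norms therefore extend to $C^*$-seminorms on $\Sc$ bounded by $\|\cdot\|_\Sc$. On each of the two dense subalgebras, $\|\cdot\|_\Sc$ is continuous for the inductive limit topology. By maximality and density, each extension dominates the other. So they coincide, and the completions are isomorphic.

Finally, the dual action comes from the automorphisms $\xi\mapsto\pair{\omega}{q(\xi)}\xi$ of $E$. These preserve $D$ and the set $Y$ in the proof of Theorem \ref{T:slice}, and they commute with $\Phi$. They also commute with any isomorphism of pullback gerbes that preserves degree. This gives the last two claims.
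\end{proof}

\begin{rem}
Suppose that $E$ is defined by $(\sigma,\lambda,1)$ on $\Pc$, and that $\rho$ has a lift $\tilde\rho$ equal to $e$ on units. Then \eqref{E:chi} gives $\pair{\bar\lambda(\gamma)}{n}=\lambda(n,(e,\gamma))$. Put $\eta_\gamma:=(1,(\tilde\rho(\gamma),\gamma))\in D$ and $n_{12}:=\tilde\rho(\gamma_1)\tilde\rho(\gamma_2)\tilde\rho(\gamma_1\gamma_2)^{-1}$. With $h_1,h_2$ as in \eqref{E:chi},
\[
\eta_{\gamma_1}\eta_{\gamma_2}
=\sigma(h_1,h_2)\,\lambda(\tilde\rho(\gamma_1),h_2)\,\pair{\bar\lambda(\gamma_1\gamma_2)}{n_{12}}^{-1}\,n_{12}\,\eta_{\gamma_1\gamma_2}.
\]
So the section $(\phi,\gamma)\mapsto[\phi,\eta_\gamma]$ presents $\widehat E$ by the triple $(\sigma^\vee,\lambda^\vee,1)$, where
\begin{align*}
\sigma^\vee(\phi,\gamma_1,\gamma_2)&=\sigma(h_1,h_2)\,\lambda(\tilde\rho(\gamma_1),h_2)\,\pair{\phi\bar\lambda(\gamma_1\gamma_2)}{n_{12}}^{-1},\\
\lambda^\vee(\omega,(\phi,\gamma))&=\pair{\omega}{\tilde\rho(\gamma)}.
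\end{align*}
This is the dual triple of \cite[\S12]{D}, except that the last factor of $\sigma^\vee$ appears there without the inverse. The second equation of \eqref{E:triple} requires the inverse.
\end{rem}

\section{Conclusion}
The geometric content of the duality is the isomorphism \eqref{E:Phi}, which holds for any slice of any $G$-groupoid. The principal bundle enters only in identifying the restricted groupoid as an $N$-gerbe. The hypotheses that $G$ be solvable or abelian enter only in the Thom isomorphism and the Fourier transform. For actions with varying stabilizers Theorem \ref{T:slice} still applies, and the remaining problem is to find a slice on which the restricted groupoid can be recognized.

\end{document}
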